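\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\T{T^{\alpha}_*}
\def\la{\langle}
\def\ra{\rangle}

\title[The pencil phenomenon in all dimensions]
{Sharp rearrangement estimates for Laguerre maximal operators and the pencil phenomenon in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the heat maximal operator for the $d$-dimensional standard Laguerre functions when the type multi-index has a negative coordinate. Nowak and Sj\"ogren proved logarithmic endpoint estimates for $d\le 3$ and showed that these break down for $d\ge 4$. For every dimension and every such multi-index, we find two-sided rearrangement estimates and characterize all pairs of rearrangement-invariant Banach spaces between which the operator is bounded. This yields optimal results at both endpoints in all dimensions, and the exact order of the $L^p$ operator norms.
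\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The maximal operator of a symmetric diffusion semigroup is bounded on $L^p$ for all $p>1$. If the heat kernel is singular at the boundary, only a finite interval of exponents may survive, and the behavior at its ends can be delicate. In this paper we describe that behavior completely, within the class of rearrangement-invariant spaces, for the standard Laguerre semigroup.

Let $\{T_t^\alpha\}_{t>0}$ be the heat semigroup of the standard Laguerre functions of type $\alpha\in(-1,\infty)^d$ in $\R^d_+=(0,\infty)^d$ (see Section \ref{sec:prel}), and let $\T f=\sup_{t>0}|T_t^\alpha f|$. If all $\alpha_j\ge0$, then $\T$ is of weak type $(1,1)$ and bounded on $L^p$ for $1<p\le\infty$, see \cite{Stem,NS1}. We assume throughout that $\widetilde\alpha=\min_j\alpha_j$ is negative, and put
$$
\beta=-\frac{\widetilde\alpha}{2}\in\Big(0,\frac12\Big),\qquad p_1=\frac1\beta,\qquad p_0=\frac1{1-\beta},\qquad m=\#\{j:\alpha_j=\widetilde\alpha\}.
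$$
We also write $\ell(s)=\log(2+s)$. The following result, known as the pencil phenomenon, is due to Mac\'{\i}as, Segovia and Torrea for $d=1$ and to Nowak and Sj\"ogren for $d\ge2$.

\begin{thm}[\cite{MST}, \cite{NS}]\label{known}
The operator $\T$ is bounded on $L^p$ for $p_0<p<p_1$.
\begin{itemize}
\item[(a)] If $m=1$ or $d\le3$, then for $\lambda>0$
\begin{align*}
|\{\T f>\lambda\}|&\le C\,\frac{\|f\|_{p_1}^{p_1}}{\lambda^{p_1}}\,\ell\Big(\frac{\lambda}{\|f\|_{p_1}}\Big)^{m-1},\\
|\{\T\chi_E>\lambda\}|&\le C\,\frac{|E|}{\lambda^{p_0}}\,\ell\Big(\frac1{|E|}\Big)^{(m-1)p_0/p_1}.
\end{align*}
\item[(b)] If $m\ge2$ and $d\ge4$, both estimates fail with any power of the logarithm. For some $f\in L^{p_1,1}$, all level sets of $\T f$ have infinite measure.
\end{itemize}
\end{thm}

One-dimensional weighted results can be found in \cite{MST2,CH,Bui}, and related phenomena for other semigroups in \cite{NSS,LN}. We know of no positive endpoint result in case (b). One would like to know what replaces (a) there and, more generally, between which rearrangement-invariant spaces $\T$ acts. Our main theorem answers the general question. The answer depends on two further parameters,
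$$
\kappa=\min\big(m,\lfloor d/2\rfloor\big),\qquad
\rho=\begin{cases}p_1&\text{if } m<d,\\ \infty&\text{if } m=d.\end{cases}
$$
Case (b) of Theorem \ref{known} occurs exactly when $\kappa\ge2$.

Let $\D$ be the cone of nonincreasing, right-continuous functions $g:(0,\infty)\to[0,\infty]$. We write $g^\circ=g\chi_{(0,1)}$ and $\la g,h\ra=\int_0^\infty gh$, and $f^*\in\D$ is the decreasing rearrangement of $f$. For $k\ge1$ and $r\in\{1,p_1,\infty\}$ define
\begin{align*}
V_rg(u)&=u^{-\beta}\,\big\|s^\beta g(s)\big\|_{L^r((u,\infty),\,ds/s)},\qquad V_{k,r}=(V_{p_1})^{k-1}V_r,\\
P_kg(u)&=\int_0^1g(\sigma u)\,\sigma^{-\beta}\Big(\log\frac e\sigma\Big)^{(k-1)\beta}d\sigma,\qquad P_0g(u)=\frac1u\int_0^ug.
\end{align*}
The compositions $V_{k,r}$ are written out in \eqref{V}. For $d\ge2$ let
$$
Ag=V_{\kappa,p_1}g+V_{m,\rho}\,g^\circ,\qquad Bh=V_{\kappa,1}h+V_{m,1}h^\circ .
$$
For $d=1$, where $\kappa=0$, let $Ag=V_\infty g^\circ$ and $Bh(u)=\int_u^\infty h(s)\,ds/s+V_1h^\circ(u)$.

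By an r.i.\ space we mean a rearrangement-invariant Banach function space on $\R^d_+$ in the sense of \cite{BS}. We identify such a space $X$ with its representation on $(0,\infty)$, and $X'$ is its associate space.

\begin{thm}\label{main}
Let $d\ge1$ and $-1<\widetilde\alpha<0$. The following estimates hold with constants depending only on $d$ and $\alpha$.
\begin{itemize}
\item[(a)] For $g\in\D$ and $u>0$,
$$
\sup_{f^*\le g}(\T f)^*(u)\lesssim Ag(u)+P_\kappa g(u)+\exp(-cu^{1/d})\,P_mg(u).
$$
The reverse estimate holds with $c$ replaced by a larger constant.
\item[(b)] For $g,h\in\D$,
$$
\sup_{f^*\le g}\big\la(\T f)^*,h\big\ra\simeq\la Ag,h\ra+\la g,Bh\ra.
$$
\item[(c)] For any r.i.\ spaces $X$ and $Y$,
$$
\|\T\|_{X\to Y}\simeq\sup_{g\in\D,\ \|g\|_X\le1}\|Ag\|_Y+\sup_{h\in\D,\ \|h\|_{Y'}\le1}\|Bh\|_{X'}.
$$
In particular, $\T:X\to Y$ is bounded if and only if both suprema are finite.
\end{itemize}
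\end{thm}

Item (c) follows from (b) by taking suprema in $g$ and $h$, since $\|F\|_Y$ is the supremum of $\la F^*,h\ra$ over $h\in\D$ with $\|h\|_{Y'}\le1$, and similarly for $X'$.

We next state what this means at the endpoints. The target space at $p_1$ and the domain space at $p_0$ used in \cite{NS} are $Y_1=L^{p_1,\infty}\log^{-(m-1)/p_1}L$ and $X_0=L^{p_0,1}\log^{(m-1)/p_1}L$, given by
$$
\|f\|_{Y_1}=\sup_{u>0}\frac{u^\beta f^*(u)}{\ell(1/u)^{(m-1)\beta}},\qquad
\|f\|_{X_0}=\int_0^\infty f^*(s)\,s^{-\beta}\ell(1/s)^{(m-1)\beta}\,ds.
$$
Their optimal partners turn out to be the spaces $X_1$ and $Y_0$ defined as follows. Let
$$
\|f\|_{X_1}=\big\|s^\beta f^*(s)\big\|_{L^\rho((0,1),\,ds/s)}+\Big(\int_1^\infty f^*(s)^{p_1}\ell(s)^{\kappa-1}\,ds\Big)^{1/p_1}.
$$
Let $Y_0=L^{p_0,\infty}$ if $\kappa=1$, and for $\kappa\ge2$ let
$$
\|f\|_{Y_0}=\bigg(\sum_{\nu\ge0}\Big[2^{-\nu(\kappa-1)\beta}\sup_{0<u\le\exp(2^\nu)}u^{1/p_0}f^*(u)\Big]^{p_0}\bigg)^{1/p_0}.
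$$
Replacing $f^*$ by $f^{**}=P_0f^*$ here gives an equivalent norm, which makes $Y_0$ an r.i.\ space.

\begin{thm}\label{end}
Let $d\ge2$ and $-1<\widetilde\alpha<0$.
\begin{itemize}
\item[(a)] Uniformly in $p_0<p<p_1$,
$$
\|\T\|_{L^p\to L^p}\simeq(p_1-p)^{-m/p_1}\,(p-p_0)^{-1-(m-1)/p_1}.
$$
\item[(b1)] $X_1$ is the largest domain for the target $Y_1$, in the sense that $\sup_{f^*\le g}\|\T f\|_{Y_1}\simeq\|g\|_{X_1}$ for $g\in\D$. In particular,
$$
|\{\T f>\lambda\}|\le C\,\frac{\|f\|_{X_1}^{p_1}}{\lambda^{p_1}}\,\ell\Big(\frac\lambda{\|f\|_{X_1}}\Big)^{m-1},\qquad\lambda>0.
$$
\item[(b2)] If $g\in\D$ and $\int_1^\infty g^{p_1}\ell^{\kappa-1}=\infty$, there is an $f$ with $f^*\le g$ such that all level sets of $\T f$ have infinite measure.
\item[(c1)] $Y_0$ is the smallest r.i.\ space into which $\T$ maps $X_0$ boundedly.
\item[(c2)] For all sets $E$ of finite positive measure and all $\lambda>0$,
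$$
|\{\T\chi_E>\lambda\}|\le C\,\frac{|E|}{\lambda^{p_0}}\bigg[\ell\Big(\frac1{|E|}\Big)^{m-1}+\ell\Big(\frac1\lambda\Big)^{\kappa-1}\bigg]^{p_0/p_1}.
$$
\end{itemize}
\end{thm}

For $\kappa=1$, items (b1) and (c2) contain the estimates of Theorem \ref{known} (a). Even for $d=2,3$, item (b1) is stronger when $m=d$, since $X_1$ is then locally $L^{p_1,\infty}$. In general, the logarithmic exponent on sets of bounded measure is governed by $m$, and that on sets of large measure by $\kappa$. The change at $d=4$ is thus the first of a sequence: the endpoint spaces change in every even dimension up to $2m$. The reason is that the region where $k$ coordinates are below some $t\le1$ and the other $d-k$ are below $1/t$ has infinite measure exactly when $k\le d/2$.

From \cite{NS} we take the upper kernel estimate, the splitting of the variables into two groups, and the idea of placing test functions in the region just mentioned. The new step in the upper estimates is to reduce each piece to a model operator which, in polar coordinates, is the tensor product of a one-dimensional operator and an operator of rank one. We then treat one endpoint directly and the other by duality. Controlling rearrangements by Hardy-type operators goes back to Calder\'on \cite{Ca}; see \cite{EMMP} for optimal r.i.\ spaces for classical operators. Logarithmic effects in tensor products were studied in \cite{ON,As}.

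Section \ref{sec:prel} contains the setting and some lemmas. The upper and lower estimates in Theorem \ref{main} are proved in Sections \ref{sec:up} and \ref{sec:low}. Theorem \ref{end} is deduced in Sections \ref{sec:strong}--\ref{sec:p0}.

Constants $c>0$ and $C<\infty$ may vary from line to line and depend only on $d$, $\alpha$ and parameters declared fixed. The same applies to the constants implicit in $\lesssim$, $\gtrsim$ and $\simeq$. For a point $x$ with positive coordinates, $|x|$ is its largest coordinate, and $|x|=0$ if $x$ has no coordinates.

\section{Preliminaries}\label{sec:prel}

The standard Laguerre functions of type $\alpha$ are the tensor products of the functions $L_{k_j}^{\alpha_j}(x_j)x_j^{\alpha_j/2}e^{-x_j/2}$, normalized in $L^2(\R^d_+)$. The operator $T^\alpha_t$ multiplies them by $\exp(-t\sum_j(k_j+(\alpha_j+1)/2))$. It has the representation (see \cite[Section 2]{NS})
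$$
T_{2t}^\alpha f(x)=e^{-t\sum_j(\alpha_j+1)}\int\prod_{j=1}^d\mathcal H_t^{\alpha_j}(x_j,y_j)\,f(y)\,dy,
$$
where
$$
\mathcal H_t^a(\xi,\eta)=\frac{e^{(1+a)t}}{2\sinh t}\exp\Big(-\frac{\coth t}2(\xi+\eta)\Big)I_a\Big(\frac{\sqrt{\xi\eta}}{\sinh t}\Big).
$$
The kernel is positive, so we consider only $f\ge0$ and allow $\T f$ to be infinite. The factor in front of the integral is at most $1$, and it is $\simeq1$ for $t\le1$. We order the variables so that $\alpha_1=\dots=\alpha_m=\widetilde\alpha$.

\begin{lem}[{\cite[Lemma 2.1]{NS}}]\label{upper}
Fix $a>-1$. For $0<t\le1$ and $\xi,\eta>0$,
$$
\mathcal H_t^a(\xi,\eta)\lesssim\frac{e^{-ct(\xi+\eta)}}{\sqrt{t\xi}}\exp\Big(-c\frac{(\xi-\eta)^2}{t\xi}\Big)+\frac{(\xi\eta)^{a/2}}{t^{a+1}}e^{-c(\xi+\eta)/t}.
$$
For $t>1$ the kernel is controlled by the last term taken at $t=1$.
\end{lem}

The lower bounds we need are variants of \cite[Lemma 2.2]{NS}.

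\begin{lem}\label{lower}
Fix $a>-1$.
\begin{itemize}
\item[(a)] For $0<t\le1$ and $\xi,\eta>0$, one has $\mathcal H_t^a(\xi,\eta)\gtrsim t^{-a-1}(\xi\eta)^{a/2}e^{-C(\xi+\eta)/t}$.
\item[(b)] Let $n\ge1$, $0<t\le1/n$ and $\xi,\eta\in(n,n+1)$. If $|\xi-\eta|\le\sqrt{tn}$, then $\mathcal H_t^a(\xi,\eta)\gtrsim(tn)^{-1/2}$. Consequently $\int_n^{n+1}\mathcal H_t^a(\xi,\eta)\,d\eta\gtrsim1$.
\end{itemize}
\end{lem}

\begin{proof}
The power series of $I_a$ has positive terms, so $I_a(z)\gtrsim z^a$. This gives (a). In (b) the argument $z$ of $I_a$ is bounded below, so $I_a(z)\simeq z^{-1/2}e^z$ and
$$
\mathcal H_t^a(\xi,\eta)\simeq\frac1{\sqrt{tn}}\exp\Big(-\frac{(\sqrt\xi-\sqrt\eta)^2}{2\sinh t}-\frac{\tanh(t/2)}2(\xi+\eta)\Big).
$$
The exponent is bounded under our assumptions.
\end{proof}

We use the Hardy--Littlewood inequality together with its converse \cite[Chapter 2, Theorems 2.2 and 2.7]{BS}: on a nonatomic $\sigma$-finite measure space,
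\begin{equation}\label{HL}
\sup\Big\{\int F\Psi:\ \Psi\ge0,\ \Psi^*\le h\Big\}=\la F^*,h\ra,\qquad F\ge0,\quad h\in\D.
\end{equation}
In particular, $F\mapsto\la F^*,h\ra$ is countably subadditive. Fixed dilations are harmless in such pairings, since
\begin{equation}\label{dil}
\la g,h\ra\le L\,\la g(L\,\cdot),h\ra,\qquad g,h\in\D,\quad L\ge1.
\end{equation}

Let $V=V_{k,r}$. The following properties are clear for each $V_r$ and pass to compositions. The operator $V$ is order preserving and positively homogeneous, satisfies Minkowski's inequality for sums and integrals, commutes with dilations and preserves $\D$. The quantity $u^\beta Vg(u)$ is nonincreasing and depends only on the values of $g$ in $(u,\infty)$. For $\gamma>\beta$, the power $s^{-\gamma}$ is mapped to a finite multiple of itself. For $g\in\D$ one has $g(2u)\lesssim Vg(u)$, because $g\ge g(2u)\chi_{(0,2u)}$.

With $\Phi(s)=s^\beta V_rg(s)$, repeated integration gives
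\begin{equation}\label{V}
\begin{aligned}
u\,V_{k,r}g(u)^{p_1}&=\frac1{(k-2)!}\int_u^\infty\Phi(s)^{p_1}\Big(\log\frac su\Big)^{k-2}\frac{ds}s, &&k\ge2,\\
u\,V_{k,p_1}g(u)^{p_1}&=\frac1{(k-1)!}\int_u^\infty g(s)^{p_1}\Big(\log\frac su\Big)^{k-1}ds, &&k\ge1.
\end{aligned}
\end{equation}
Since $\Phi$ is nonincreasing, it follows that
\begin{equation}\label{Vlow}
u^\beta V_{k,r}g(u)\gtrsim R^{(k-1)\beta}\,\Phi(e^Ru),\qquad R>0,\quad k\ge1.
\end{equation}

The next lemma says that composing $V$ with an averaging operator costs no more than adding the two. It depends on the inequality $\beta<1/2$.

\begin{lem}\label{split}
Let $V=V_{k,r}$ and $g\in\D$.
\begin{itemize}
\item[(a)] For fixed $L\ge1$, one has $Vg(u)\lesssim Vg(Lu)+g(u)$.
\item[(b)] Fix $0\le\gamma<1/2$ and $N\ge0$. Let $\phi(\sigma)=\sigma^{-\gamma}\log^N(e/\sigma)$ and $Pg(u)=\int_0^1g(\sigma u)\phi(\sigma)\,d\sigma$. Then $VPg\le PVg\lesssim Vg+Pg$.
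\end{itemize}
\end{lem}

\begin{proof}
We claim that for $0<\sigma\le1$
\begin{equation}\label{claim}
Vg(\sigma)\lesssim\sigma^{-1/2}\big(Vg(1)+K(\sigma)\big),\qquad K(\sigma)=\sup_{\sigma\le\tau\le1}\tau^{1/2}g(\tau).
\end{equation}
On $(\sigma,2)$ we have $g(s)\le\sqrt2K(\sigma)s^{-1/2}$, so $V(g\chi_{(0,2)})(\sigma)\lesssim\sigma^{-1/2}K(\sigma)$. For $\tilde g=g\chi_{[2,\infty)}$, the function $s^\beta V_r\tilde g(s)$ is constant on $(0,2)$. Also $\log(s/\sigma)\lesssim\log(e/\sigma)\log s$ for $s\ge2$. Hence
$$
V\tilde g(\sigma)\lesssim\sigma^{-\beta}\big(\log(e/\sigma)\big)^{(k-1)\beta}\,V\tilde g(1)\lesssim\sigma^{-1/2}Vg(1),
$$
directly if $k=1$ and by \eqref{V} if $k\ge2$. This proves \eqref{claim}, and (a) follows by dilation.

The first inequality in (b) is Minkowski's. It suffices to prove the second at $u=1$. Integrate \eqref{claim} against $\phi$. Since $K(\sigma)\lesssim\int_{\sigma/2}^1\tau^{-1/2}g(\tau)\,d\tau$, the contribution of $K$ is controlled by
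$$
\int_0^1\tau^{-1/2}g(\tau)\int_0^{\min(2\tau,1)}\sigma^{-1/2}\phi(\sigma)\,d\sigma\,d\tau\lesssim\int_0^1g(\tau)\phi(\tau)\,d\tau=Pg(1).
$$
The other contribution is a constant times $Vg(1)$.
\end{proof}

Let $w_k(x)=(x_1\cdots x_k)^{-\beta}$. In rearrangements and tensor products we regard $w_k$ as a function on $(0,1)^k$, and $w_0=1$ on a point of mass one.

\begin{lem}\label{tensor}
Let $F\ge0$ be measurable on a $\sigma$-finite measure space. Then
$$
(V_{p_1})^kF^*(u)\le(F\otimes w_k)^*(u)\le(V_{p_1})^kF^*(2^{-k}u),\qquad k\ge0.
$$
Moreover, $w_k^*(\sigma)\simeq\sigma^{-\beta}(\log(e/\sigma))^{(k-1)\beta}$ for $0<\sigma<1$ and $1\le k\le d$.
\end{lem}

\begin{proof}
By iteration it is enough to take $k=1$. With $g=F^*$, the distribution function of $F\otimes w_1$ is $D(\lambda)=\int_0^\infty\min(1,(g/\lambda)^{p_1})$. If $\lambda>V_{p_1}g(u)$, then $D(\lambda)\le u+\lambda^{-p_1}\int_u^\infty g^{p_1}\le2u$. If $\lambda<V_{p_1}g(u)$, then $D(\lambda)>u$. Indeed, this is clear if $g(u)>\lambda$, and otherwise $D(\lambda)\ge\lambda^{-p_1}\int_u^\infty g^{p_1}$. The two inequalities follow. For the last assertion take $F^*=\chi_{(0,1)}$, and use \eqref{V} and $w_k\ge1$.
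\end{proof}

Finally, for $g,h\in\D$, $k\ge1$ and $r\in\{p_1,\infty\}$ put
$$
\Lambda_{k,r}(g,h)=\la V_{k,r}g,h\ra+\la g,V_{k,1}h\ra.
$$
We have $g\le V_\infty g$, $V_\infty g(2\,\cdot)\lesssim V_{p_1}g$ and $V_{k,1}h(2\,\cdot)\lesssim V_{k+1,1}h$. So by \eqref{dil} these forms make up a chain,
\begin{equation}\label{chain}
\Lambda_{k,\infty}\lesssim\Lambda_{k,p_1}\lesssim\Lambda_{k+1,\infty}.
\end{equation}

\section{The upper estimates}\label{sec:up}

Let $Z$ be a $\sigma$-finite measure space and $1\le k\le d$. For $F\ge0$ on $(0,1)^k\times Z$ we define the model operator
$$
S_kF(x,z)=\sup_{|x|<t\le1}t^{-k}w_k(x/t)\int_{(0,t)^k}w_k(y/t)F(y,z)\,dy.
$$

\begin{lem}\label{model}
For $h\in\D$ one has $\la(S_kF)^*,h\ra\lesssim\Lambda_{k,r}(F^*,h)$ with $r=p_1$. If $Z$ is a single point, this also holds with $r=\infty$. The constants do not depend on $Z$ or its measure.
\end{lem}

The second lemma will take care of the remaining variables.

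\begin{lem}\label{absorb}
Fix $0<\delta<\beta$ and a sublinear operator $N$ which is bounded on $L^{1/\delta}(\R^d_+)$ and on $L^{1/(1-\delta)}(\R^d_+)$. Then for $h\in\D$
$$
\la(Nf)^*,h\ra\lesssim\Lambda_{1,\infty}(f^*,h),\qquad\Lambda_{k,r}((Nf)^*,h)\lesssim\Lambda_{k,r}(f^*,h).
$$
\end{lem}

We first show how these lemmas give the upper estimates in Theorem \ref{main}.

\subsection{Reduction to the model operator}
Choose $0<\gamma<\delta<\beta$ so that $\alpha_j/2\ge-\gamma$ for all $j>m$. If $a=\alpha_j$ with $j>m$ and $t\le1$, the last term in Lemma \ref{upper} is controlled by
$$
t^{2\gamma-1}(\xi\eta)^{-\gamma}e^{-c(\xi+\eta)/t}\lesssim e^{-ct(\xi+\eta)}J(\xi,\eta),\qquad J(\xi,\eta)=\frac{(\xi\eta)^{-\gamma}}{(\xi+\eta)^{1-2\gamma}}.
$$
The kernel $J$ is homogeneous of degree $-1$, and $\int_0^\infty J(1,\eta)\eta^{-1/p}d\eta<\infty$ for $\gamma<1/p<1-\gamma$. So it defines a bounded operator on $L^p(\R_+)$ for these $p$. Let $N_j$ be the sum of this operator and the Hardy--Littlewood maximal operator, both acting in the $j$th variable.

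Apply Lemma \ref{upper} in all variables and expand the product in the first $m$. We get one term for each set $D'\subset\{1,\dots,m\}$, consisting of those $j\le m$ for which the last term of the lemma is chosen. Fix $D'$ and let $k=\#D'$. Write $x=(x',x'')$ with $x'=(x_j)_{j\in D'}$, and let $N$ be the composition of the $N_j$, $j\notin D'$. Lemma \ref{absorb} applies to $N$. If $k=0$, the contribution to $\T f$ is controlled by $Nf$.

Let $k\ge1$. The term of the kernel is at most a constant times
$$
t^{-k}w_k(x'/t)\,w_k(y'/t)\exp\Big(-c\Big[\frac{|x'|+|y'|}t+t\big(|x''|+|y''|\big)\Big]\Big)K_t(x'',y''),
$$
where $0<t\le1$ and integration against $K_t$ is dominated by $N$. For $n=1,2,\dots$ put
$$
\tau_n(x'')=n\min\big(1,n/|x''|\big),\qquad\Omega_n=\{x:|x'|<\tau_n(x'')\}.
$$
If the square bracket lies in $[n-1,n)$, then $s=nt$ satisfies $|x'|<s\le\tau_n(x'')$ and $|y'|<s\le\tau_n(y'')$. In particular $x,y\in\Omega_n$. Replacing $t$ by $s$ in the factors before the exponential costs only a power of $n$. The contribution of $D'$ is therefore controlled by $\sum_ne^{-cn}U_n^{D'}f$, where $U_n^{D'}f=0$ outside $\Omega_n$, and in $\Omega_n$
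$$
U_n^{D'}f(x)=\sup_{|x'|<s\le\tau_n(x'')}s^{-k}w_k(x'/s)\int_{(0,s)^k}w_k(y'/s)\,N(f\chi_{\Omega_n})(y',x'')\,dy'.
$$

The map $x\mapsto(x'/\tau_n(x''),x'')$ is measure preserving from $\Omega_n$ onto $(0,1)^k\times Z$, where $Z=\R_+^{d-k}$ carries the measure $\tau_n^k\,dx''$. For $k=d$, the space $Z$ is a point. Under this map $U_n^{D'}f$ becomes $S_k$ applied to the restriction of $N(f\chi_{\Omega_n})$ to $\Omega_n$. Let $f^*\le g$ and $L=|\Omega_n|\in[1,\infty]$. Lemmas \ref{model} and \ref{absorb} give
\begin{equation}\label{piece}
\big\la(U_n^{D'}f)^*,h\big\ra\lesssim\Lambda_{k,r}\big(g\chi_{(0,L)},h\chi_{(0,L)}\big),
\end{equation}
with $r=p_1$ if $k<d$ and $r=\infty$ if $k=d$.

If $k\le d/2$, then $k\le\kappa$, and by \eqref{chain} the right-hand side of \eqref{piece} is controlled by $\Lambda_{\kappa,p_1}(g,h)$. If $k>d/2$, then $|\Omega_1|<\infty$, and $L=n^d|\Omega_1|$ because $\Omega_n=n\Omega_1$. Since $g\chi_{(0,L)}\le g^\circ(\cdot/L)$, and likewise for $h$, the right-hand side is then at most
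$$
L\,\Lambda_{k,r}(g^\circ,h^\circ)\lesssim n^d\Lambda_{m,\rho}(g^\circ,h^\circ),
$$
again by \eqref{chain}.

Let $F_0$ be the total contribution of the sets $D'$ with $k\le d/2$. For $n\ge1$ let $F_n$ be the sum of $U_n^{D'}f$ over those with $k>d/2$. We have shown that $\T f\lesssim F_0+\sum_{n\ge1}e^{-cn}F_n$ and
\begin{equation}\label{Fn}
\la F_0^*,h\ra\lesssim\Lambda_{\kappa,p_1}(g,h)\quad(d\ge2),\qquad\la F_n^*,h\ra\lesssim n^d\Lambda_{m,\rho}(g^\circ,h^\circ).
\end{equation}
For $d=1$ the term $F_0$ is controlled by the Hardy--Littlewood maximal function of $f$. So $F_0^*\lesssim P_0g$, and the adjoint of $P_0$ is the first term of $B$. Summing in $n$, we obtain the upper estimate in Theorem \ref{main} (b).

To get (a), take $h=u^{-1}\chi_{(0,u)}$. Then $s^\beta V_1h(s)\le p_1u^{\beta-1}\chi_{(0,u)}(s)$, and \eqref{V} gives $\la g,V_{k,1}h\ra\lesssim P_kg(u)$. By Lemma \ref{split} (b), $\la V_{k,r}g,h\ra=P_0V_{k,r}g(u)\lesssim V_{k,r}g(u)+P_0g(u)$. Thus $\Lambda_{k,r}(g,h)\lesssim V_{k,r}g(u)+P_kg(u)$. Since $F^*(u/3)\le3\la F^*,h\ra$ for any $F$, it follows from \eqref{Fn} that for every integer $n_0\ge0$
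$$
F_0^*(u/3)\lesssim Ag(u)+P_\kappa g(u),\qquad
\Big(\sum_{n>n_0}e^{-cn}F_n\Big)^*(u/3)\lesssim e^{-cn_0/2}\big(Ag(u)+P_mg(u)\big).
$$
The first estimate also holds for $d=1$. The functions $F_1,\dots,F_{n_0}$ vanish outside a set of measure at most $C_0n_0^d$. Taking the largest $n_0$ with $C_0n_0^d\le u/3$, we get the upper estimate in (a).

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{model}]
\textit{Case 1: $k=1$.} Here
$$
S_1F(v,z)=v^{-\beta}\sup_{v<t\le1}t^{2\beta-1}\int_0^ts^{-\beta}F(s,z)\,ds.
$$
By H\"older's inequality, $S_1F(v,z)\lesssim v^{-\beta}\|F(\cdot,z)\|_{p_1}$, so $S_1$ maps $L^{p_1}$ into $L^{p_1,\infty}$. Since $2\beta<1$, \eqref{HL} gives the same bound with $\|F(\cdot,z)\|_{p_1,\infty}$. So $S_1$ is bounded on $L^{p_1,\infty}$ when $Z$ is a point.

Next, $S_1F(v,z)\le v^{-1/p_0}IF(z)$, where $IF(z)=\int_0^1s^{-\beta}F(s,z)\,ds$. For a set $E$ with sections $E_z$ we have $I\chi_E(z)\le p_0|E_z|^{1/p_0}$. Integrating over the level sets of $F$ and using Minkowski's inequality, we get
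$$
\|S_1F\|_{p_0,\infty}\le\|IF\|_{L^{p_0}(Z)}\le\int_0^\infty F^*(s)s^{-\beta}\,ds.
$$
Apply this to $(F-F^*(u))_+$, and the bounds at $p_1$ to $\min(F,F^*(u))$. As $F^*\le P_1F^*$, the result is
\begin{equation}\label{S1}
(S_1F)^*(2u)\lesssim P_1F^*(u)+V_rF^*(u).
\end{equation}
Since $V_1$ is the adjoint of $P_1$, the lemma follows for $k=1$.

\textit{Case 2: $k\ge2$.} Introduce the polar coordinates $v=|x|^k\in(0,1)$ and $\theta=x/|x|\in\Theta$. Here $\Theta$ is a union of $k$ faces of the cube, with normalized surface measure. Then $dx=dv\,d\theta$ and $w_k(x)=v^{-\beta}w_k(\theta)$, and the restriction of $w_k$ to $\Theta$ is equimeasurable with $w_{k-1}$. In these coordinates
\begin{equation}\label{fact}
S_kF(x,z)=w_k(\theta)\,S_1\bar F(v,z),\qquad\bar F(v,z)=\int_\Theta w_k(\theta')F(v,\theta',z)\,d\theta'.
\end{equation}

Let $g=F^*$ and $G=\bar F^*$. Integrating $\bar F$ against a function $\Psi(v,z)$ is the same as integrating $F$ against $\Psi(v,z)w_k(\theta)$. So \eqref{HL} gives
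$$
\la G,\psi\ra\le\big\la g,(\psi\otimes w_{k-1})^*\big\ra,\qquad\psi\in\D.
$$
We take $\psi=u^{-1}\chi_{(0,u)}$ and then $\psi=V_1h$. By Lemma \ref{tensor} and \eqref{dil},
\begin{equation}\label{G}
G\lesssim P_{k-1}g,\qquad\la P_1G,h\ra=\la G,V_1h\ra\lesssim\la g,V_{k,1}h\ra.
\end{equation}
Now use \eqref{fact}, Lemma \ref{tensor} and \eqref{S1}, and then Lemma \ref{split} (b) twice:
\begin{align*}
(S_kF)^*(2^ku)&\lesssim V_{k-1,p_1}P_1G(u)+V_{k,r}G(u)\\
&\lesssim P_1G(u)+V_{k,r}G(u/2)\\
&\lesssim P_1G(u)+V_{k,r}g(u/2)+P_{k-1}g(u/2).
\end{align*}
In the second line we also used $G\lesssim V_rG(\cdot/2)$, and in the third the first part of \eqref{G}.

In view of \eqref{dil} and \eqref{G}, it remains to estimate
$$
\la P_{k-1}g,h\ra=\int_0^\infty g(s)s^{-\beta}\int_s^\infty u^\beta h(u)\Big(\log\frac{eu}s\Big)^{(k-2)\beta}\frac{du}u\,ds.
$$
Let $\Phi(s)=s^\beta V_1h(s)$ and divide the inner integral at the points $s\exp(2^\nu)$, $\nu\ge0$. By \eqref{Vlow} it is controlled by
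$$
\Phi(s)+\sum_{\nu\ge0}2^{\nu(k-2)\beta}\,\Phi\big(s\exp(2^\nu)\big)\lesssim s^\beta V_1h(s)+\sum_{\nu\ge0}2^{-\nu\beta}s^\beta V_{k,1}h(s).
$$
Thus $\la P_{k-1}g,h\ra\lesssim\la g,V_1h\ra+\la g,V_{k,1}h\ra\lesssim\Lambda_{k,r}(g,h)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{absorb}]
Let $g=f^*$. By Calder\'on's theorem \cite[Chapter 4, Theorem 4.11]{BS}, the two bounds for $N$ imply $(Nf)^*\lesssim Qg$, where $Q=R+R'$ and
$$
Rg(u)=\int_0^1g(\sigma u)\sigma^{-\delta}\,d\sigma,\qquad R'g(u)=\int_1^\infty g(\sigma u)\sigma^{\delta-1}\,d\sigma.
$$
The operators $R$ and $R'$ are adjoint to each other. Since $\delta<\beta$, we have $R'h\le V_1h$ and $R'g\lesssim V_\infty g$. Hence $\la Qg,h\ra\lesssim\Lambda_{1,\infty}(g,h)$, which proves the first assertion.

Let $V$ be $V_{k,r}$ or $V_{k,1}$. Then $R'Vg\lesssim Vg$, because $u^\beta Vg(u)$ is nonincreasing. With Minkowski's inequality and Lemma \ref{split} (b), this gives $VQg\le QVg\lesssim Vg+Qg$, and the same holds for $h$. Therefore
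$$
\Lambda_{k,r}(Qg,h)=\la V_{k,r}Qg,h\ra+\la g,QV_{k,1}h\ra\lesssim\Lambda_{k,r}(g,h)+\la Qg,h\ra,
$$
and \eqref{chain} completes the proof.
\end{proof}

\section{The lower estimates}\label{sec:low}

We shall find copies of the model operator inside $\T$. In this section $S_k$ acts on functions on $(0,1)^k$, with no variable $z$. Let $1\le k\le m$ and $x'=(x_1,\dots,x_k)$. A \emph{$k$-block} is a set
$$
(0,\tau)^k\times\big(\mathbf n+(0,1)^{d-k}\big),\qquad\mathbf n\in\{1,2,\dots\}^{d-k},\quad0<\tau\le\min(1,1/|\mathbf n|).
$$
A \emph{$k$-stack} is a finite union of $k$-blocks with different $\mathbf n$. There are always $k$-stacks of any measure $L\le1$. If $k\le d/2$, then $\sum_{\mathbf n}|\mathbf n|^{-k}=\infty$. In that case there are countably many disjoint $k$-stacks with any prescribed positive measures.

Let $F\ge0$ on $(0,1)^k$. Given a stack of measure $L$, put $f(x)=F(x'/\tau)$ on each of its blocks and $f=0$ elsewhere. We call $f$ the \emph{copy} of $F$. For $x$ in a block and $|x'|<t\le\tau$, apply Lemma \ref{lower} (a) in the first $k$ variables and Lemma \ref{lower} (b) in the others. This gives $\T f(x)\gtrsim S_kF(x'/\tau)$ on each block. Hence
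\begin{equation}\label{copy}
f^*(u)=F^*(u/L),\qquad(\T f)^*(u)\gtrsim(S_kF)^*(u/L).
\end{equation}

\begin{lem}\label{low0}
Assume that there is a $k$-stack of measure $L$. Then for $g,h\in\D$
$$
\sup_{f^*\le g}(\T f)^*(L/2)\gtrsim P_kg(L/2),\qquad
\sup_{f^*\le g}\la(\T f)^*,h\ra\gtrsim\big\la g,V_{k,1}(h\chi_{(0,L)})\big\ra.
$$
\end{lem}

\begin{lem}\label{low1}
Let $g\in\D$. Each of the following holds for some $f$ with $f^*\le g$.
\begin{itemize}
\item[(a)] $(\T f)^*(u)\gtrsim V_{\kappa,p_1}g(2u)$ for all $u>0$, if $d\ge2$.
\item[(b)] $(\T f)^*(u)\gtrsim V_{m,\rho}\,g^\circ(2^du)$ for all $u>0$.
\item[(c)] $(\T f)^*(u)\gtrsim P_0g(u)$ for $0<u<L$, if $d=1$ and $L$ is a positive integer. The constant is independent of $L$.
\end{itemize}
\end{lem}

Let us see that these lemmas complete the proof of Theorem \ref{main}. Lemma \ref{low0} applies with $k=m$ and $L\le1$, and for $d\ge2$ also with $k=\kappa$ and any $L$. Take $L=1$ in the first case and let $L\to\infty$ in the second, using Lemma \ref{low1} (c) instead if $d=1$. This gives the term $\la g,Bh\ra$ in Theorem \ref{main} (b). The term $\la Ag,h\ra$ comes from Lemma \ref{low1} (a), (b) and \eqref{dil}.

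In Theorem \ref{main} (a), the same lemmas give the term $P_\kappa g(u)$ for all $u$, and $P_mg(u)$ for $u\le1/2$. They also give $Ag(u)$, by Lemma \ref{split} (a) and the inequality $g\le P_\kappa g$. For $u>1/2$, let $f$ be the copy of $F$ on the block $(0,1)^m\times(1,2)^{d-m}$. By Lemma \ref{lower} (a) with $t=1$,
$$
\T f(x)\gtrsim\exp(-Cu^{1/d})\int_{(0,1)^m}w_mF,\qquad x\in(1,1+2u^{1/d})^d.
$$
This cube has measure greater than $u$. By \eqref{HL} and Lemma \ref{tensor}, the supremum of the integral over $F^*\le g$ is $\simeq P_mg(1)$. Since $sP_mg(s)$ is nondecreasing, $2P_mg(1)\ge P_mg(1/2)\ge P_mg(u)$. This gives the last term.

\begin{proof}[Proof of Lemma \ref{low0}]
We use copies of functions $F$ with $F^*\le g(L\,\cdot)$. The choice $t=1$ shows that $S_kF\ge\int w_kF$ on the whole cube. The supremum of this integral is $\simeq P_kg(L)\ge P_kg(L/2)/2$, and \eqref{copy} gives the first estimate.

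For the second we use the polar coordinates of \eqref{fact}, with $\Theta$ a point if $k=1$. Letting $t$ decrease to $|x|$, we see that
$$
S_kF(x)\ge v^{\beta-1}\int_{|y|^k<v}w_k(y)F(y)\,dy,\qquad v=|x|^k.
$$
Let $\psi=h(L\,\cdot)\chi_{(0,1)}$. By \eqref{HL} and Fubini's theorem,
$$
\la(S_kF)^*,\psi\ra\ge\int S_kF(x)\,\psi(|x|^k)\,dx\ge\iint F(v,\theta)\,w_k(\theta)\,V_1\psi(v)\,dv\,d\theta.
$$
By \eqref{HL} and Lemma \ref{tensor}, the supremum of the right-hand side is at least $\la g(L\,\cdot),V_{k,1}\psi\ra$. Multiply by $L$ and use \eqref{copy}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{low1}]
(a) Take disjoint $\kappa$-stacks $\Sigma_j$ of measures $2^j$, $j\in\Z$, and let $f=\sum_jg(2^{j+1})\chi_{\Sigma_j}$. Then $g(2\,\cdot)\le f^*\le g$. Since $S_\kappa1\ge w_\kappa$, we have $\T f(x)\gtrsim f(x)w_\kappa(x'/\tau)$ on every block. The function on the right is equimeasurable with $f\otimes w_\kappa$, and Lemma \ref{tensor} applies.

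(b) Assume first that $m<d$. The sets $E_j=(0,2^{-j})^m\times(2^{-j},2^{1-j})^{d-m}$, $j\ge0$, are disjoint. The numbers $s_j=\sum_{i\ge j}|E_i|$ satisfy $s_j=2^ds_{j+1}$ and $s_0>1$. So $f=\sum_jg(s_j)\chi_{E_j}$ satisfies $g^\circ(2^d\,\cdot)\le f^*\le g$. Lemma \ref{lower} (a) with $t=2^{-j}$ gives $\T f(x)\gtrsim f(x)w_m(2^jx')$ on $E_j$, and we conclude as in (a).

If $m=d$, let $f(x)=g(|x|^d)$ on the block $(0,1)^d$ and $f=0$ elsewhere. Then $f^*=g^\circ$, and in polar coordinates
$$
S_df(x)\ge\sup_{|x|<t\le1}w_d(x/t)\,g(t^d)\ge w_d(\theta)\,V_\infty g^\circ(v).
$$
Lemma \ref{tensor} and \eqref{copy} give $(\T f)^*\gtrsim V_{d,\infty}g^\circ$.

(c) Let $f(n+\sigma)=g(L\sigma)$ for $n=1,\dots,L$ and $0<\sigma<1$, and $f=0$ elsewhere. Then $f^*=g\chi_{(0,L)}$. Lemma \ref{lower} (b) with $t=\sigma^2/n$ shows that $\T f(n+\sigma)\gtrsim P_0g(L\sigma)$.
\end{proof}

\section{The range $p_0<p<p_1$}\label{sec:strong}

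From now on $d\ge2$. To prove Theorem \ref{end} (a), we show that the norms of $A$ and $B$ on $\D\cap L^p$ satisfy
\begin{equation}\label{norms}
\|A\|_p\simeq\varepsilon^{-m\beta},\qquad\|B\|_p\simeq\varepsilon^{-1-(m-1)\beta},\qquad\varepsilon=1-\beta p,
\end{equation}
uniformly in $p_0<p<p_1$. This suffices, since Theorem \ref{main} (c) gives $\|\T\|_{L^p\to L^p}\simeq\|A\|_p+\|B\|_{p'}$, and $p_1-p'\simeq p-p_0$.

Let $g\in\D$ and $r\in\{p_1,\infty\}$. Splitting into dyadic intervals and using $r\ge p$, we get
$$
V_rg(u)^p\lesssim u^{-\beta p}\int_{u/2}^\infty s^{\beta p-1}g(s)^p\,ds.
$$
So $\|V_rg\|_p\lesssim\varepsilon^{-1/p}\|g\|_p\simeq\varepsilon^{-\beta}\|g\|_p$, where we used $1/p-\beta=\varepsilon/p$. By Minkowski's inequality, $\|V_1g\|_p\le(p/\varepsilon)\|g\|_p$. Composing these bounds gives the upper estimates in \eqref{norms}.

For the lower estimates we apply \eqref{Vlow} with $R=1/\varepsilon$ and $0<u<e^{-2/\varepsilon}$. On this interval $u^{-\beta}$ has $L^p$ norm $\simeq\varepsilon^{-1/p}$. The function $g=\chi_{(0,1)}$ satisfies $Ag(u)\gtrsim\varepsilon^{-(m-1)\beta}u^{-\beta}$ there. The function $h(s)=\min(s^{-\beta},e^{\beta/\varepsilon})\chi_{(0,1)}(s)$ satisfies $Bh(u)\gtrsim\varepsilon^{-1-(m-1)\beta}u^{-\beta}$ there, and $\|h\|_p\le\varepsilon^{-1/p}$. This proves \eqref{norms}.

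\section{The endpoint $p_1$}\label{sec:p1}

We first note that for $g\in\D$ and $r\in\{1,p_1,\infty\}$
\begin{equation}\label{loc}
\|V_{m,r}\,g^\circ\|_{Y_1}\simeq\|s^\beta g(s)\|_{L^r((0,1),\,ds/s)}.
\end{equation}
Indeed, $\Phi(s)=s^\beta V_rg^\circ(s)$ vanishes for $s\ge1$, and the right-hand side equals $\Phi(0+)$. The case $m=1$ is clear. For $m\ge2$ the upper bound follows from \eqref{V}, and the lower bound from \eqref{Vlow} with $R=\frac12\log(1/u)$ and $u\to0$.

\begin{proof}[Proof of Theorem \ref{end} {\rm(b1)} and {\rm(b2)}]
By Theorem \ref{main} (a),
$$
\|Ag\|_{Y_1}\lesssim\sup_{f^*\le g}\|\T f\|_{Y_1}\lesssim\|Ag\|_{Y_1}+\|P_mg\|_{Y_1}.
$$
From \eqref{V} we get $V_{\kappa,p_1}g(1/2)^{p_1}\gtrsim\int_1^\infty g^{p_1}\ell^{\kappa-1}$. Together with \eqref{loc}, this shows that $\|Ag\|_{Y_1}\gtrsim\|g\|_{X_1}$.

Conversely, let $\|g\|_{X_1}=1$. By monotonicity $g(s)\lesssim s^{-\beta}$ for all $s$, and so $P_mg(u)\lesssim u^{-\beta}$, since $2\beta<1$. The term $V_{m,\rho}g^\circ$ is covered by \eqref{loc}. Since $\log(s/u)\lesssim\ell(s)\ell(1/u)$, we also have
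$$
u\,V_{\kappa,p_1}g(u)^{p_1}\lesssim\ell(1/u)^{\kappa-1}\int_u^\infty g^{p_1}\ell^{\kappa-1}.
$$
If $m<d$, the integral is bounded. If $m=d$, it is at most $C\ell(1/u)$, and then $\kappa\le m-1$. In both cases the right-hand side is controlled by $\ell(1/u)^{m-1}$. This proves the equivalence in (b1).

If $\|f\|_{X_1}=1$ and $u<|\{\T f>\lambda\}|$, we now know that $\lambda^{p_1}u\lesssim\ell(1/u)^{m-1}$. Either $u\le\lambda^{-p_1}$, or $\ell(1/u)\lesssim\ell(\lambda)$. The level set estimate follows in both cases.

Under the assumption of (b2), $V_{\kappa,p_1}g$ is identically infinite by \eqref{V}. The function from Lemma \ref{low1} (a) then has $(\T f)^*\equiv\infty$.
\end{proof}

\section{The endpoint $p_0$}\label{sec:p0}

\subsection{The optimal target}
For $h\in\D$ and $s\ge0$ let $\Phi(s)=\int_s^\infty h(u)u^{-1/p_0}du$, so that $\Phi(s)=s^\beta V_1h(s)$ for $s>0$. Put $u_{-1}=0$, and $u_\nu=\exp(2^\nu)$, $a_\nu=2^{\nu(\kappa-1)\beta}$ for $\nu\ge0$. Define
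$$
\Delta(h)=\Phi(0)\quad\text{if }\kappa=1,\qquad
\Delta(h)=\Big(\sum_{\nu\ge0}\big[a_\nu\Phi(u_{\nu-1})\big]^{p_1}\Big)^{1/p_1}\quad\text{if }\kappa\ge2.
$$

\begin{lem}\label{dual}
For $h\in\D$,
$$
\sup_{\|f\|_{X_0}\le1}\la(\T f)^*,h\ra\simeq\Delta(h)\simeq\sup_{\|F\|_{Y_0}\le1}\la F^*,h\ra.
$$
\end{lem}

Given an r.i.\ space $Y$, take the supremum over $\|h\|_{Y'}\le1$. We see that $\|\T\|_{X_0\to Y}$ is comparable to the norm of the embedding of $Y_0$ into $Y$. This is Theorem \ref{end} (c1).

\begin{proof}[Proof of Lemma \ref{dual}]
We use Theorem \ref{main} (b). If $g\in\D$ and $\|g\|_{X_0}\le1$, then $g(s)\lesssim s^{-1/p_0}$. Hence $Ag(u)\lesssim u^{-1/p_0}$ and $\la Ag,h\ra\lesssim\Phi(0)\le\Delta(h)$. The supremum of $\la g,Bh\ra$ over these $g$ is $\simeq\|Bh\|_{Y_1}$; the upper bound is immediate, and the lower one follows by testing with multiples of $\chi_{(0,u)}$. So the first equivalence reduces to $\|Bh\|_{Y_1}\simeq\Delta(h)$.

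By \eqref{loc} and the monotonicity of $h$,
$$
\|V_{m,1}h^\circ\|_{Y_1}\simeq\int_0^eh(u)u^{-1/p_0}\,du.
$$
If $\kappa=1$, we have $\Phi(e)\lesssim\|V_1h\|_{Y_1}\lesssim\Phi(0)$, which settles this case. If $\kappa\ge2$, then
$$
\int_{\max(1,u_{\nu-1})}^{u_\nu}(\log s)^{\kappa-2}\,\frac{ds}s\simeq a_\nu^{p_1},\qquad\nu\ge0.
$$
So \eqref{V} gives
$$
u\,V_{\kappa,1}h(u)^{p_1}\lesssim\ell(1/u)^{\kappa-1}\Delta(h)^{p_1},\qquad
V_{\kappa,1}h(1)^{p_1}\gtrsim\sum_{\nu\ge0}\big[a_\nu\Phi(u_\nu)\big]^{p_1}.
$$
Since $\kappa\le m$ and $\Phi(0)=\Phi(u_0)+\int_0^eh(u)u^{-1/p_0}du$, we get $\|Bh\|_{Y_1}\simeq\Delta(h)$.

The second equivalence is obvious for $\kappa=1$, so let $\kappa\ge2$. We have
$$
\la F^*,h\ra\le\sum_{\nu\ge0}\Phi(u_{\nu-1})\sup_{u\le u_\nu}u^{1/p_0}F^*(u)\le\Delta(h)\|F\|_{Y_0}.
$$
Conversely, let $b_\nu\ge0$ with $\sum b_\nu^{p_0}=1$, and choose $F$ with
$$
F^*(u)=\sum_{\nu\ge0}a_\nu b_\nu\max(u,u_{\nu-1})^{-1/p_0}.
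$$
If $u\le u_\mu$ and $\nu\ge\mu+2$, then $u/u_{\nu-1}\le\exp(-2^{\nu-2})$. Therefore
$$
\sup_{u\le u_\mu}u^{1/p_0}F^*(u)\lesssim1+\sum_{\nu\le\mu+1}a_\nu b_\nu.
$$
As $a_\nu$ grows geometrically, Young's inequality gives $\|F\|_{Y_0}\lesssim1$. On the other hand, $\la F^*,h\ra\ge\sum a_\nu b_\nu\Phi(u_{\nu-1})$, and the supremum of this sum over $(b_\nu)$ is $\Delta(h)$.
\end{proof}

\subsection{The restricted weak-type estimate}
We prove Theorem \ref{end} (c2). Let $s=|E|$, $g=\chi_{(0,s)}$ and $0<u<|\{\T\chi_E>\lambda\}|$, so that $\lambda<(\T\chi_E)^*(u)$. Since $g(v)\le(s/v)^{1/2}$, Theorem \ref{main} (a) gives $\lambda\lesssim(s/u)^{1/2}$. If $u\le s$, this implies $\lambda^{p_0}u\lesssim s$, because $p_0<2$.

If $u>s$, then $Ag(u)=0$ and
\begin{equation}\label{Pchi}
P_kg(u)\simeq(s/u)^{1/p_0}\,\ell(u/s)^{(k-1)\beta},\qquad1\le k\le m.
\end{equation}
For $k=\kappa$ we use $\ell(u/s)\lesssim\ell(1/\lambda)$, which follows from $u/s\lesssim\lambda^{-2}$. For $k=m$ we use $\ell(u/s)\lesssim\ell(u)\ell(1/s)$ and absorb the power of $\ell(u)$ in the exponential. Theorem \ref{main} (a) then yields
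$$
\lambda\lesssim(s/u)^{1/p_0}\big[\ell(1/\lambda)^{\kappa-1}+\ell(1/s)^{m-1}\big]^{1/p_1},
$$
and (c2) follows.

\subsection{Comment on sharpness}
Combine the lower estimate in Theorem \ref{main} (a) with \eqref{Pchi}. Taking $s=1$ and $u\to\infty$, we find arbitrarily small $\lambda$ and sets $E$ of measure $1$ with
$$
\lambda^{p_0}|\{\T\chi_E>\lambda\}|\gtrsim\ell(1/\lambda)^{(\kappa-1)p_0/p_1}.
$$
So for $\kappa\ge2$ the exponent $\kappa-1$ in (c2) cannot be lowered, and no r.i.\ space at all is mapped boundedly into $L^{p_0,\infty}$. Taking $u=1$ and $s\to0$, we see in the same way that the exponent $m-1$ cannot be lowered when $m>\kappa$.

Finally, for $\kappa\ge2$, \eqref{Pchi} shows that $P_\kappa\chi_{(0,1)}\notin Y_0$. But $\T\chi_E\in Y_0$ for every $E$ of measure $1$, by (c1). Thus the supremum in Theorem \ref{main} (a) is in general not attained, even up to a constant, by one function $f$ for all $u$ at once. This is why the characterization in Theorem \ref{main} (c) rests on item (b) and not on item (a).

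\begin{thebibliography}{99}

\bibitem{As} S.V. Astashkin, \emph{Tensor product in symmetric function spaces}, Collect. Math. 48 (1997), 375--391.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of operators}, Academic Press, Boston, 1988.

\bibitem{Bui} T.A. Bui, \emph{Weighted norm inequalities of some singular integrals associated with Laguerre expansions}, arXiv:2411.19404.

\bibitem{Ca} A.P. Calder\'on, \emph{Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz}, Studia Math. 26 (1966), 273--299.

\bibitem{CH} A. Chicco Ruiz and E. Harboure, \emph{Weighted norm inequalities for heat-diffusion Laguerre's semigroups}, Math. Z. 257 (2007), 329--354.

\bibitem{EMMP} D.E. Edmunds, Z. Mihula, V. Musil and L. Pick, \emph{Boundedness of classical operators on rearrangement-invariant spaces}, arXiv:1903.03808.

\bibitem{LN} B. Langowski and A. Nowak, \emph{Mapping properties of fundamental harmonic analysis operators in the exotic Bessel framework}, arXiv:2005.12223.

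\bibitem{MST} R. Mac\'{\i}as, C. Segovia and J.L. Torrea, \emph{Heat-diffusion maximal operators for Laguerre semigroups with negative parameters}, J. Funct. Anal. 229 (2005), 300--316.

\bibitem{MST2} R. Mac\'{\i}as, C. Segovia and J.L. Torrea, \emph{Weighted norm estimates for the maximal operator of the Laguerre functions heat diffusion semigroup}, Studia Math. 172 (2006), 149--167.

\bibitem{NS1} A. Nowak and P. Sj\"ogren, \emph{Weak type $(1,1)$ estimates for maximal operators associated with various multi-dimensional systems of Laguerre functions}, Indiana Univ. Math. J. 56 (2007), 417--436.

\bibitem{NS} A. Nowak and P. Sj\"ogren, \emph{The multi-dimensional pencil phenomenon for Laguerre heat-diffusion maximal operators}, Math. Ann. 344 (2009), 213--248. Numbering refers to arXiv:0802.0463.

\bibitem{NSS} A. Nowak, P. Sj\"ogren and T.Z. Szarek, \emph{Maximal operators of exotic and non-exotic Laguerre and other semigroups associated with classical orthogonal expansions}, arXiv:1607.00979.

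\bibitem{ON} R. O'Neil, \emph{Integral transforms and tensor products on Orlicz spaces and $L(p,q)$ spaces}, J. Analyse Math. 21 (1968), 1--276.

\bibitem{Stem} K. Stempak, \emph{Heat-diffusion and Poisson integrals for Laguerre expansions}, T\^ohoku Math. J. 46 (1994), 83--104.

\end{thebibliography}

\end{document}
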